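\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{suppt}}
\newcommand{\rest}{\restriction}
\newcommand{\subs}{\subseteq}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Semi-Eberlein spaces and norming Markushevich bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46B26, 54D30; Secondary: 46B15, 46E15.}
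\keywords{Semi-Eberlein space, norming Markushevich basis, Asplund space, Valdivia compact, Plichko space}

\begin{abstract}
We characterize Asplund spaces with a norming Markushevich basis, and deduce that a scattered compact space $K$ is semi-Eberlein if and only if $C(K)$ has a $1$-norming Markushevich basis. This solves Godefroy's problem for spaces of continuous functions: an Asplund $C(K)$ space with such a basis need not be weakly compactly generated. We show that norming bases do not pass to subspaces, even among Asplund $C(K)$ spaces. We also construct a Banach space with a semi-Eberlein dual ball and without the separable complementation property, so a space with a Valdivia dual ball need not be Plichko. Finally, every Valdivia compact of weight $\aleph_1$ is a closed $G_\delta$ subset of a semi-Eberlein space.
\end{abstract}

\maketitle

\section{Introduction}

The theory of Eberlein compacta rests on the theorem of Amir and Lindenstrauss \cite{AL}: a compact space $K$ is Eberlein iff $C(K)$ is weakly compactly generated (WCG), iff the dual unit ball of $C(K)$ is Eberlein. Kubi\'s and Leiderman \cite{KL} introduced the larger class of \emph{semi-Eberlein} spaces, which embed into some $\R^S$ so that the points of $c_0(S)$ are dense in the image. These spaces were studied further in \cite{CRS,CCS,AK}, and they turned out to be related to norming Markushevich bases (M-bases). John and Zizler had asked whether every WCG space has a norming M-basis, and Godefroy had asked whether every Asplund space with a norming M-basis is WCG. Both answers are negative. The first counterexample is due to H\'ajek \cite{H}. The second, due to H\'ajek, Russo, Somaglia and Todor\v cevi\'c \cite{HRST}, is a subspace of $C(K_\varrho)$ for a certain scattered semi-Eberlein space $K_\varrho$.

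The survey of H\'ajek and Russo \cite{HR} records the following problems as open. Which Banach spaces have a norming M-basis? Does Godefroy's question have a positive answer for $C(K)$ spaces (see also \cite[Problem 1.1]{RS})? Do norming M-bases pass to subspaces? Is a Banach space with a Valdivia dual ball necessarily Plichko (a question of Kalenda \cite{Ka2})? In this paper we give a criterion which answers the first question, and we answer the other three in the negative.

Our main result is that an Asplund space has a norming M-basis iff it has a bounded linearly dense subset $\Gamma$ such that the functionals whose restrictions to $\Gamma$ belong to $c_0(\Gamma)$ form a norming subspace (Theorem \ref{main}). For arbitrary Banach spaces the same holds with finitely supported functionals. The difficulty in the $c_0$ case is that the dual projections of a projectional resolution are only weak$^*$ continuous at limit ordinals. We show that in an Asplund space they are norm continuous on the functionals in question.

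As a consequence we obtain an analogue of the Amir--Lindenstrauss theorem: a scattered compact space $K$ is semi-Eberlein iff $C(K)$ has a $1$-norming M-basis, iff the dual ball of $C(K)$ is semi-Eberlein (Theorem \ref{scattered}). In particular $C(K_\varrho)$ itself is a counterexample to Godefroy's question. We then find a scattered semi-Eberlein space with a continuous image $L$ such that $C(L)$ is not Plichko (Theorem \ref{heredity}). Next we construct a Banach space which has a semi-Eberlein dual ball and fails the separable complementation property (Theorem \ref{ball}). Section \ref{gdelta} answers the two questions of Kubi\'s and Leiderman on closed $G_\delta$ sets, and the last section lists some problems that remain. All results are proved in ZFC.

\section{Notation and definitions}

Topological spaces are Hausdorff and Banach spaces are real. The dual ball $B_{X^*}$ carries the weak$^*$ topology. For $x\in\R^S$ and $T\subs S$, we write $x\mid T$ for the function which equals $x$ on $T$ and $0$ elsewhere. A compact space is \emph{Valdivia} if it embeds into some $\R^S$ so that the countably supported points are dense in the image. Semi-Eberlein spaces are Valdivia. Their class is closed under products and under one-point compactifications of topological sums, and it does not contain $\omega_1+1$ \cite{KL}. By \cite[Proposition 3.1]{KL}, a compact space is semi-Eberlein iff it has a $T_0$ separating family $\bigcup_{n\in\omega}\cU_n$ of open $F_\sigma$ sets and a dense subset on which each $\cU_n$ is point-finite.

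Let $X$ be a Banach space and $0<\lambda\le1$. A subspace $Z\subs X^*$ is \emph{$\lambda$-norming} if $\lambda\|x\|\le\sup\{z(x):z\in Z,\ \|z\|\le1\}$ for all $x\in X$, and \emph{norming} if this holds for some $\lambda$. A subspace is $\lambda$-norming iff its norm closure is. An \emph{M-basis} is a biorthogonal system whose vectors are linearly dense in $X$ and whose functionals separate the points of $X$. It is \emph{$\lambda$-norming} if the span of its functionals is $\lambda$-norming. We use Markushevich's theorem in the following form \cite[Theorem 2.5]{HR}: if $X$ is separable and $Z\subs X^*$ is a separable subspace which separates points, then $X$ has an M-basis whose functionals span a norm dense subspace of $Z$.

Let $\Gamma\subs X$ be linearly dense. The \emph{support} of $z\in X^*$ is the set $\supp z=\{\gamma\in\Gamma:z(\gamma)\ne0\}$. We denote by $Z_\sigma(\Gamma)$ the norm closure of the space of finitely supported functionals. If $\Gamma$ is bounded, we put
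$$Z_0(\Gamma)=\{z\in X^*: z\rest\Gamma\in c_0(\Gamma)\}.$$
Both spaces are norm closed and consist of countably supported functionals. The space $X$ is \emph{Plichko} if, for some linearly dense $\Gamma$, the countably supported functionals form a norming subspace. Thus a space with a norming M-basis is Plichko. We say that $X$ has the \emph{separable complementation property} if each separable subspace is contained in a complemented separable subspace.

A Banach space is \emph{Asplund} if its separable subspaces have separable duals. Equivalently, every nonempty bounded subset of the dual has nonempty relatively weak$^*$ open subsets of arbitrarily small norm diameter. The space $C(K)$ is Asplund iff $K$ is scattered. For these facts see \cite{DGZ}.

By a \emph{model} we mean an elementary substructure $M$ of $H(\chi)$, with $\chi$ large, which contains the objects under discussion. Countable elements of $M$ are subsets of $M$. If $A\in M$ and $A\cap M$ is finite, then $A\subs M$. For a Banach space $X\in M$ we write $X_M$ for the closed linear subspace $\cl(X\cap M)$.

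\section{A characterization theorem}

The first lemma is standard, see \cite{Ku2}.

\begin{lemma}\label{proj}
Suppose that $\Gamma$ witnesses that $X$ is Plichko, and let $M$ be a model containing $X$ and $\Gamma$. Then there is a bounded projection $P_M$ of $X$ onto $X_M$ such that $P_M\gamma=\gamma$ for $\gamma\in\Gamma\cap M$ and $P_M\gamma=0$ for $\gamma\in\Gamma\setminus M$.
\end{lemma}

\begin{proof}
There is a rational $r>0$ such that every $x\in X$ satisfies $z(x)\ge r\|x\|$ for some countably supported $z\in B_{X^*}$. If $x\in M$, we can take $z\in M$, and then $\supp z\subs M$. Hence $r\|x\|\le\|x+y\|$ for all $x\in X_M$ and $y\in\spn(\Gamma\setminus M)$. So the sum of $X_M$ and $\cl\spn(\Gamma\setminus M)$ is direct and closed. It contains $\Gamma$, so it equals $X$.
\end{proof}

In particular, Plichko spaces have the separable complementation property. The next lemma goes back to Fabian and Godefroy \cite{FG}; for separable subspaces see C\'uth and Fabian \cite{CF}. We give a direct proof for models of any size.

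\begin{lemma}\label{reflect}
Let $X$ be an Asplund space and let $M$ be a model containing $X$. Then the restrictions of the members of $X^*\cap M$ to $X_M$ are norm dense in $(X_M)^*$.
\end{lemma}

\begin{proof}
Fix $x^*\in B_{X^*}$ and a rational $\eps>0$. Removing one relatively open set at a time, we obtain a decreasing transfinite sequence of weak$^*$ compact sets $B_\alpha$ with the following properties: it starts with $B_{X^*}$, ends with $\emptyset$, is continuous at limit ordinals, and each $B_\alpha\setminus B_{\alpha+1}$ has diameter at most $\eps$. We may assume that this sequence belongs to $M$. For a nonempty weak$^*$ compact $F\subs B_{X^*}$ there is a largest $\alpha$ with $F\cap B_\alpha\ne\emptyset$. Call it the rank of $F$.

Among the weak$^*$ compact subsets of $B_{X^*}$ which belong to $M$ and contain $x^*$, choose a set $F$ of the least rank $\alpha$. The set $F\cap B_\alpha$ belongs to $M$ and has diameter at most $\eps$. Pick $y^*\in F\cap B_\alpha\cap M$. For $u\in B_X\cap M$, the compact set
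$$G=\{w\in F:|w(u)-y^*(u)|\ge2\eps\}$$
belongs to $M$ and is disjoint from $B_\alpha$. By minimality, $x^*\notin G$. Therefore $\|(x^*-y^*)\rest X_M\|\le2\eps$. The Hahn--Banach theorem finishes the proof.
\end{proof}

\begin{lemma}\label{key}
Let $\Gamma\subs B_X$ be linearly dense and assume one of the following:
\begin{enumerate}
\item[(i)] $Z=Z_\sigma(\Gamma)$;
\item[(ii)] $X$ is Asplund and $Z=Z_0(\Gamma)$.
\end{enumerate}
If $Z$ is norming, then $P_M^*[Z]$ is the norm closure of $Z\cap M$ for every model $M$ containing $X$ and $\Gamma$.
\end{lemma}

\begin{proof}
The functional $P_M^*z$ agrees with $z$ on $\Gamma\cap M$ and vanishes on $\Gamma\setminus M$. Hence $P_M^*[Z]=\{z\in Z:\supp z\subs M\}$. This is a closed subspace containing $Z\cap M$. Fix $z\in P_M^*[Z]$.

In case (i) we may assume that $z$ has a finite support $A\subs M$. The functionals supported by $A$ form a finite-dimensional subspace of $Z$. It belongs to $M$, so it has a basis contained in $M$, and $z\in\cl(Z\cap M)$.

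In case (ii), use Lemma \ref{reflect} to choose $z_k\in X^*\cap M$ with
$$\|(z-z_k)\rest X_M\|\le2^{-k}\qquad(k\in\omega).$$
By elementarity, every member of $X^*\cap M$ has the same norm as its restriction to $X_M$. Applying this to $z_k-z_l$, we see that $(z_k)$ converges in norm to some $z'\in X^*$. Clearly $z'=z$ on $\Gamma\cap M$. The set
$$A_k=\{\gamma\in\Gamma:|z_k(\gamma)|>2^{1-k}\}$$
belongs to $M$, and $|z(\gamma)|>2^{-k}$ for $\gamma\in A_k\cap M$. Since $z\in Z_0(\Gamma)$, the set $A_k\cap M$ is finite, and therefore $A_k\subs M$. It follows that $z'$ vanishes on $\Gamma\setminus M$. Thus $z'=z$. Finally, by elementarity,
$$\dist(z_k,Z\cap M)=\dist(z_k,Z)\le\|z_k-z\|\to0,$$
so $z\in\cl(Z\cap M)$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a Banach space and let $0<\lambda\le1$. Consider the following conditions.
\begin{enumerate}
\item[(a)] $X$ has a $\lambda$-norming M-basis.
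\item[(b)] $Z_\sigma(\Gamma)$ is $\lambda$-norming for some linearly dense set $\Gamma\subs X$.
\item[(c)] $Z_0(\Gamma)$ is $\lambda$-norming for some bounded linearly dense set $\Gamma\subs X$.
\end{enumerate}
Then {\rm(a)}$\iff${\rm(b)}$\implies${\rm(c)}. If $X$ is Asplund, all three conditions are equivalent.
\end{theorem}

\begin{proof}
For (a)$\implies$(b), take the vectors of the basis as $\Gamma$. Rescaling the vectors does not change $Z_\sigma(\Gamma)$, so in (b) we may assume $\Gamma\subs B_X$. This gives (b)$\implies$(c). In (c) we may also assume $\Gamma\subs B_X$, after multiplying $\Gamma$ by a constant. The remaining implications follow from this statement:

\smallskip
\emph{If $X$, $\Gamma$, $Z$ are as in Lemma \ref{key} and $Z$ is norming, then $X$ has an M-basis whose functionals span a norm dense subspace of $Z$.}
\smallskip

We prove it by induction on $\kappa=|\Gamma|$, separately for (i) and (ii). If $\Gamma$ is countable, then $X$ and $Z$ are separable. Indeed, in case (i) a countable union of finite-dimensional spaces is dense in $Z$, and in case (ii) all of $X^*$ is separable. So Markushevich's theorem applies.

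Let $\kappa$ be uncountable. Choose a continuous increasing chain of models $M_\alpha$, $0<\alpha\le\kappa$, containing $X$ and $\Gamma$, such that $|M_\alpha|\le|\alpha|+\aleph_0$ and $\Gamma\subs M_\kappa$. Put $P_\alpha=P_{M_\alpha}$, $M_0=\emptyset$ and $P_0=0$. For $\alpha<\kappa$ let
$$\Gamma_\alpha=\Gamma\cap(M_{\alpha+1}\setminus M_\alpha),\qquad Q_\alpha=P_{\alpha+1}-P_\alpha .$$
Then $Q_\alpha$ is a projection onto $X_\alpha=\cl\spn\Gamma_\alpha$ which vanishes on $\Gamma\setminus\Gamma_\alpha$. Let $Z_\alpha\subs X_\alpha^*$ be $Z_\sigma(\Gamma_\alpha)$ in case (i) and $Z_0(\Gamma_\alpha)$ in case (ii). It contains the restrictions of all members of $Z$, so it is norming for $X_\alpha$. The map $y^*\mapsto y^*Q_\alpha$ is an isomorphism of $Z_\alpha$ onto $Q_\alpha^*[Z]\subs Z$.

By the inductive hypothesis, $X_\alpha$ has an M-basis whose functionals span a dense subspace of $Z_\alpha$. Compose these functionals with $Q_\alpha$ and take the union over $\alpha<\kappa$. We obtain a biorthogonal system whose vectors are linearly dense in $X$. The closed span $Y$ of its functionals is contained in $Z$ and contains every $Q_\alpha^*[Z]$.

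We check by induction that $P_\alpha^*[Z]\subs Y$ for $\alpha\le\kappa$. The successor step is clear. If $\alpha$ is a limit ordinal, Lemma \ref{key} gives
$$P_\alpha^*[Z]=\cl(Z\cap M_\alpha)=\cl\bigcup_{\beta<\alpha}(Z\cap M_\beta)\subs\cl\bigcup_{\beta<\alpha}P_\beta^*[Z]\subs Y .$$
Since $P_\kappa$ is the identity, $Y=Z$. In particular the functionals separate points.
\end{proof}

\begin{remark}
A Banach space is WCG iff $Z_0(\Gamma)=X^*$ for some bounded linearly dense $\Gamma$. In this case the statement proved above is the classical theorem that a WCG Asplund space has a shrinking M-basis (see \cite{HMVZ}), and our induction follows the usual proof of that theorem. H\'ajek's WCG space without a norming M-basis \cite{H} shows that (c) does not imply (a) in general.
\end{remark}

\section{Scattered semi-Eberlein compacta}

\begin{theorem}\label{scattered}
For a scattered compact space $K$ the following are equivalent.
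\begin{enumerate}
\item[(a)] $K$ is semi-Eberlein.
\item[(b)] $C(K)$ has a $1$-norming M-basis.
\item[(c)] $B_{C(K)^*}$ is semi-Eberlein.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\implies$(b) After shrinking the coordinates, we may assume that $K\subs[-1,1]^S$ and that $K\cap c_0(S)$ is dense in $K$. Let $\Gamma$ consist of the functions $w/(d+1)$, where $w$ is a monomial of degree $d\ge0$ in the coordinate functions. It is bounded, and it is linearly dense by the Stone--Weierstrass theorem. If $|w(x)|/(d+1)>\eps$, then $d<1/\eps$ and $|x(s)|>\eps$ for every coordinate $s$ occurring in $w$. For $x\in K\cap c_0(S)$ only finitely many monomials satisfy this, so $\delta_x\in Z_0(\Gamma)$. Thus $Z_0(\Gamma)$ is $1$-norming. As $C(K)$ is Asplund, Theorem \ref{main} applies.

(b)$\implies$(c) This is well known. Evaluation at the vectors of the basis embeds the ball into a power of $\R$. The finitely supported functionals form a $1$-norming subspace, so by the bipolar theorem they are dense in the ball.

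(c)$\implies$(a) Write $B=B_{C(K)^*}$ and identify $K$ with the set of Dirac measures. Fix a $T_0$ separating family $\bigcup_n\cU_n$ of open $F_\sigma$ subsets of $B$ and a dense set $D\subs B$ on which each $\cU_n$ is point-finite. Since $K$ is zero-dimensional, for each $U$ in this family we can write $U\cap K=\bigcup_{k\in\omega}V(U,k)$, where the sets $V(U,k)$ are clopen in $K$. Let $\cV_{n,k,m}$ be the family of all $V(U,k)$ such that $U\in\cU_n$ and $U$ contains every $\mu\in B$ whose norm distance from $V(U,k)$ is less than $1/m$. By compactness, every $V(U,k)$ belongs to one of these countably many families. Hence their union is $T_0$ separating on $K$.

Let $x$ be an isolated point of $K$, and fix $n,k,m$. The set
$$\{\mu\in B:\mu(\{x\})>1-1/(2m)\}$$
is nonempty and open, so it contains some $\mu\in D$. Then $\|\mu-\delta_x\|<1/m$. If $V(U,k)$ is as in the definition of $\cV_{n,k,m}$ and contains $x$, then $\mu\in U$. This holds for only finitely many $U\in\cU_n$. So each $\cV_{n,k,m}$ is point-finite on the dense set of isolated points, and $K$ is semi-Eberlein.
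\end{proof}

The implication (a)$\implies$(b) fails without scatteredness, because the example in \cite{H} is a space $C(K)$ with $K$ Eberlein.

We now recall the space from \cite[Theorem B]{HRST}, identifying sets with their characteristic functions. There is a family of finite subsets of $\omega_1$ whose closure $K_\varrho$ in $\{0,1\}^{\omega_1}$ has these properties:
\begin{enumerate}
\item[(K1)] $K_\varrho$ is scattered;
\item[(K2)] $[0,\alpha)\in K_\varrho$ for every $\alpha\le\omega_1$;
\item[(K3)] every infinite member of $K_\varrho$ has the form $[0,\alpha)$.
\end{enumerate}
This space is semi-Eberlein by definition. It is not Eberlein, since by (K2) it contains a copy of $\omega_1+1$. Theorem \ref{scattered} and the Amir--Lindenstrauss theorem now solve Godefroy's problem for $C(K)$ spaces.

\begin{corollary}\label{godefroy}
The space $C(K_\varrho)$ is Asplund, has a $1$-norming M-basis, and is not WCG.
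\end{corollary}

\begin{remark}
Suppose that $K\subs\{0,1\}^S$ is compact and that finite sets are dense in $K$. Each finite member of $K$ is finitely supported with respect to the set of monomials. So $C(K)$ has a $1$-norming M-basis by Theorem \ref{main}(b), whether or not $K$ is scattered. This was known for adequate compacta \cite[Theorem 5.1]{HRST}.
\end{remark}

\section{Norming M-bases do not pass to subspaces}

Kubi\'s \cite{Ku1} found a Plichko space with a non-Plichko subspace. Figiel, Johnson and Pe\l czy\'nski \cite{FJP} showed that the separable complementation property is not inherited by subspaces. In the example below the larger space is Asplund and has a norming M-basis. The lower estimate for projections is of the kind used by Ditor \cite{Di} for averaging operators.

\begin{theorem}\label{heredity}
There are a scattered compact space $K$ and a continuous image $L$ of $K$ such that $C(K)$ has a $1$-norming M-basis and its subspace $C(L)$ is not Plichko. In particular, $C(L)$ has no norming M-basis.
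\end{theorem}

\begin{proof}
Identify an ordinal $\alpha\le\omega_1$ with the point $[0,\alpha)$ of $K_\varrho$. Let $J$ be the quotient of $K_\varrho\times\{0,1\}$ obtained by gluing $(\omega_1,0)$ and $(\omega_1,1)$ into one point $t$. Let $K$ and $L$ be the one-point compactifications of
$$\bigoplus_{n\ge1}(K_\varrho\times\{0,1\})^n\qquad\text{and}\qquad\bigoplus_{n\ge1}J^n,$$
respectively. Then $K$ is scattered, semi-Eberlein and maps onto $L$. By Theorem \ref{scattered}, $C(K)$ has a $1$-norming M-basis. The spaces $J$ and $L$ are scattered, hence zero-dimensional. By (K3), $(\alpha,i)$ is a $G_\delta$ point of $J$ whenever $\omega\le\alpha<\omega_1$.

Suppose that $C(L)$ is Plichko. Take a countable model $M$ and the projection $P=P_M$ of Lemma \ref{proj}. Put $\eta=M\cap\omega_1$, and $\mu_y=P^*\delta_y$ for $y\in L$. The map $y\mapsto\mu_y$ is weak$^*$ continuous and $\|\mu_y\|\le\|P\|$. Moreover:
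\begin{enumerate}
\item $\mu_y(f)=f(y)$ for all $f\in C(L)\cap M$;
\item $\mu_y=\mu_{y'}$ if $f(y)=f(y')$ for all $f\in C(L)\cap M$.
\end{enumerate}
If $g\in C(J)\cap M$, then $\alpha\mapsto g(\alpha,i)$ is constant on $[\alpha_0,\omega_1]$ for some $\alpha_0<\omega_1$, and we can take $\alpha_0\in M$. Therefore
\begin{equation}\label{same}
g(\eta,0)=g(\eta,1)=g(t)\qquad\text{for all }g\in C(J)\cap M.
\end{equation}
Let $T$ be the intersection of all clopen neighborhoods of $t$ in $J$ which belong to $M$. By \eqref{same}, $T$ contains $(\eta,0)$ and $(\eta,1)$.

Fix $n\ge1$. Call a sequence $p=(p_1,\dots,p_k)$, $0\le k\le n$, \emph{admissible} if each $p_j$ has the form $(\alpha,i)$ with $\omega\le\alpha<\eta$. For such $p$, define
$$y_p=(p_1,\dots,p_k,t,\dots,t)\in J^n,\qquad Y_p=\{p\}\times T^{n-k}\subs J^n .$$
Each $p_j$ is a $G_\delta$ point belonging to $M$. So $Y_p$ is the intersection of a decreasing sequence of clopen neighborhoods of $y_p$, each of which belongs to $M$. By (1), $\mu_{y_p}(Y_p)=1$. Put
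$$e(p)=|\mu_{y_p}|(L\setminus Y_p).$$
We claim that if $k<n$, then $p$ has an admissible extension $p'$ of length $k+1$ with $e(p')>e(p)+1/3$.

Write $\mu=\mu_{y_p}$. The sets $W_i=\{p\}\times\{(\eta,i)\}\times T^{n-k-1}$, $i=0,1$, are disjoint closed subsets of $Y_p$. Since $|\mu|(Y_p)\ge1$, we can fix $i$ with $|\mu|(Y_p\setminus W_i)\ge1/2$. Then $|\mu|(L\setminus W_i)\ge e(p)+1/2$. Choose $g\in C(L)$ with $\|g\|\le1$ which vanishes on a neighborhood $V$ of $W_i$ and satisfies $\mu(g)>e(p)+1/3$.

For $\omega\le\alpha<\eta$, let $p^\alpha$ be $p$ followed by $(\alpha,i)$. As $\alpha$ increases to $\eta$, the points $y_{p^\alpha}$ converge to $y'=(p_1,\dots,p_k,(\eta,i),t,\dots,t)$. For $f\in C(L)\cap M$, the function $x\mapsto f(p_1,\dots,p_k,x,t,\dots,t)$ belongs to $C(J)\cap M$. Hence $\mu_{y'}=\mu$ by \eqref{same} and (2). For all large enough $\alpha<\eta$ we thus have $\mu_{y_{p^\alpha}}(g)>e(p)+1/3$ and, by compactness, $Y_{p^\alpha}\subs V$. For such $\alpha$ we get $e(p^\alpha)>e(p)+1/3$, which proves the claim.

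Applying the claim $n$ times to the empty sequence gives $\|P\|>n/3$. Since $n$ was arbitrary, this is a contradiction.
\end{proof}

\section{A semi-Eberlein dual ball does not yield projections}

Kalenda \cite{Ka2} constructed a Banach space with a Valdivia dual ball which is not $1$-Plichko. His space is Plichko, and he asked whether this must always be so. Our counterexample amalgamates separable spaces along an almost disjoint family, in the spirit of Johnson and Lindenstrauss \cite{JL}. The retractions of its dual ball come from Hahn--Banach extensions, which are continuous but not linear.

\begin{theorem}\label{ball}
There is a Banach space $X$ of density $\aleph_1$ such that:
\begin{enumerate}
\item[(a)] $B_{X^*}$ is semi-Eberlein;
\item[(b)] $X$ is isomorphic to a subspace of the $\ell_1$-sum of $\aleph_1$ copies of $c_0$, which is a space with an unconditional basis;
\item[(c)] $X$ fails the separable complementation property.
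\end{enumerate}
In particular, $X$ is not Plichko and has no projectional resolution of the identity under any equivalent norm.
\end{theorem}

\begin{proof}
By a theorem of Murray \cite{Mu}, for every $m$ there is a subspace $E^m$ of a finite-dimensional space $F^m=\ell_4^{N(m)}$ such that all projections of $F^m$ onto $E^m$ have norm at least $m$. Let $I$ be the tree of finite binary sequences. To each $k\in I$ assign one of these pairs, denoted by $(E_k,F_k)$, so that the pair depends only on the length of $k$ and each pair is used for infinitely many lengths. Let $\cA$ be a set of $\aleph_1$ branches of $I$. Distinct branches have finite intersection. Put
$$V=\Big(\bigoplus_{k\in I}E_k\Big)_{c_0}\subs W=\Big(\bigoplus_{k\in I}F_k\Big)_{c_0},$$
and for $a\in\cA$ let $W_a=\{w\in W:w(k)\in E_k\text{ for all }k\notin a\}$. Define
$$X=\Big(\bigoplus_{a\in\cA}W_a\Big)_{\ell_1}\Big/R,$$
where $R$ is the closed subspace of all $(v_a)$ such that $v_a\in V$ for every $a$ and $\sum_av_a=0$. The canonical maps $j_a\colon W_a\to X$ have a common restriction $j$ to $V$. The formulas $(w_a)\mapsto\sum_aw_a$ and $(w_a)\mapsto(w_a+V)$ induce operators of norm at most one
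$$s\colon X\to W,\qquad q\colon X\to Y=\Big(\bigoplus_{a\in\cA}W_a/V\Big)_{\ell_1}.$$
Note that $sjv=v$ for $v\in V$. Also $q$ is onto, so $X$ has density $\aleph_1$.

(a) The ball $B_{X^*}$ is the set of all $(\varphi_a)\in\prod_aB_{W_a^*}$ such that the restriction $\varphi=\varphi_a\rest V$ does not depend on $a$. Its topology is the product topology. Since $F_k^*$ is strictly convex, each member of $E_k^*$ has a unique norm preserving extension to $F_k$. This defines a map $h_k\colon E_k^*\to F_k^*$, which is continuous by uniqueness and compactness. Regard $\varphi\in B_{V^*}$ as a member of the $\ell_1$-sum of the spaces $E_k^*$, and define $\sigma_a(\varphi)\in B_{W_a^*}$ by applying $h_k$ at each coordinate $k\in a$. Then $\sigma_a(\varphi)$ extends $\varphi$. The map $\sigma_a$ is continuous in each coordinate, hence weak$^*$ continuous on $B_{V^*}$.

Choose linearly dense sequences $(u_n)$ in $V$ and $(u_{a,n})_n$ in $W_a$, whose $n$-th terms have norm at most $2^{-n}$. The functions
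$$\varphi(u_n)\quad\text{and}\quad\big(\varphi_a-\sigma_a(\varphi)\big)(u_{a,n})\qquad(n\in\omega,\ a\in\cA)$$
are continuous on $B_{X^*}$ and separate its points. They define an embedding into $\R^S$, where $S=\omega\cup(\cA\times\omega)$. If $\varphi_a=\sigma_a(\varphi)$ for all but finitely many $a$, then the image of $(\varphi_a)$ lies in $c_0(S)$. Such points are dense, because in any point of $B_{X^*}$ we may replace $\varphi_a$ by $\sigma_a(\varphi)$ for all $a$ outside a given finite set.

(b) Given $x\in X$ and $\eps>0$, we can write $x=jv+x'$ with $v\in V$ and $\|x'\|\le\|qx\|+\eps$. Then $\|jv\|\le\|v\|\le\|sx\|+\|x'\|$. Hence $\|x\|\le\|sx\|+2\|qx\|$, and $(s,q)$ embeds $X$ into $W\oplus Y$. The spaces $W$ and $W_a/V$ are $c_0$-sums of finite-dimensional spaces, so each is $2$-isomorphic to a subspace of $c_0$.

(c) If $x$ is represented by $(w_a)$, then $w_a(k)\in E_k$ unless $k\in a$. Therefore
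\begin{equation}\label{distance}
\dist\big((sx)(k),E_k\big)\le\sum_{a\ni k}\|(qx)(a)\|\qquad(x\in X,\ k\in I).
\end{equation}
Suppose that $P$ is a bounded projection of $X$ onto a separable subspace containing $j[V]$. The range of $qP$ is separable, so there is $b\in\cA$ such that $(qPx)(b)=0$ for all $x\in X$. Fix $m>\|P\|$ and write $(E,F)=(E^m,F^m)$. Let $k_0,k_1,\dots$ be distinct elements of $b$ to which this pair is assigned, and let $i_n\colon F\to W_b$ be the inclusion at the coordinate $k_n$. Define $U_n\colon F\to F$ by
$$U_nv=(sPj_bi_nv)(k_n).$$
Then $\|U_n\|\le\|P\|$, and $U_nv=v$ for $v\in E$.

Fix $v\in F$ and $\eps>0$. The sequence $(i_nv)$ is weakly null in $W_b$, so $y_n=qPj_bi_nv$ is weakly null in $Y$. By the usual gliding hump argument, a weakly null sequence in an $\ell_1$-sum has uniformly small tails. That is, there is a finite set $\cB\subs\cA$ such that $\sum_{a\notin\cB}\|y_n(a)\|<\eps$ for all $n$. Since $y_n(b)=0$, we may assume that $b\notin\cB$. Then $k_n\notin\bigcup\cB$ for all large $n$, and \eqref{distance} gives $\dist(U_nv,E)<\eps$ for these $n$.

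It follows that any cluster point of $(U_n)$ is a projection of $F$ onto $E$ of norm less than $m$. This contradicts the choice of $(E,F)$ and proves (c).

The last assertion follows from (c), because both Plichko spaces and spaces of density $\aleph_1$ with a projectional resolution have the separable complementation property.
\end{proof}

\section{Closed $G_\delta$ sets}\label{gdelta}

Kubi\'s and Leiderman asked whether closed $G_\delta$ subsets of semi-Eberlein spaces are semi-Eberlein \cite[Question 6.2]{KL}. In weight $\aleph_1$ we can describe these subsets completely. The proof approximates countable supports by finite sets, as does the construction of $K_\varrho$ in \cite{HRST}.

\begin{theorem}\label{zero}
A compact space of weight at most $\aleph_1$ is Valdivia iff it is homeomorphic to a closed $G_\delta$ subset of a semi-Eberlein space.
\end{theorem}

\begin{proof}
The countably supported points of a Valdivia compact form a dense countably compact set, which therefore meets every nonempty $G_\delta$ set. So closed $G_\delta$ subsets of Valdivia compacta are Valdivia, as is well known \cite{Ka1}.

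Conversely, let $F$ be a Valdivia compact of weight at most $\aleph_1$. By \cite[Section 2]{KM}, we may assume that $F\subs[0,1]^{\omega_1}$ and that there is a continuous strictly increasing sequence $(c_\xi)_{\xi<\omega_1}$ of countable ordinals, with $c_0=0$, such that $x\mid c_\xi\in F$ for all $x\in F$ and $\xi>0$. Put $I_\xi=[c_\xi,c_{\xi+1})$. Write $c_{\xi+1}$ as the union of an increasing sequence of finite sets $a(\xi,n)$, $n\ge1$.

Call a finite set $s\subs\omega_1$ \emph{$n$-closed} if it contains $a(0,n)$, and contains $a(\xi,n)$ whenever it meets $I_\xi$. Every finite $s\subs c_{\xi+1}$ is contained in an $n$-closed subset of $c_{\xi+1}$. This follows by induction on $\xi$: add $a(\xi,n)$ to $s$, and apply the inductive hypothesis to the part below $c_\xi$. Define
$$K_n=\cl\{x\mid s:x\in F,\ s\text{ is $n$-closed}\}.$$
These sets decrease with $n$ and contain $F$.

We claim that $\bigcap_nK_n=F$. Fix $y\in\bigcap_nK_n$. We show by induction that $y\mid c_\xi\in F$ for $\xi>0$, which implies $y\in F$. Limit steps are clear, since $F$ is closed. If $\xi>0$ and $y$ vanishes on $I_\xi$, then $y\mid c_{\xi+1}=y\mid c_\xi$. Otherwise, for each $n$, the point $y$ is a limit of points $x\mid s$ with $x\in F$ and $a(\xi,n)\subs s$. By compactness, $y$ agrees with a point of $F$ on each $a(\xi,n)$, and hence with a point of $F$ on $c_{\xi+1}$. Thus $y\mid c_{\xi+1}\in F$.

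By the claim, the set
$$K=(F\times\{0\})\cup\bigcup_{n\ge1}(K_n\times\{1/n\})$$
is closed in $[0,1]^{\omega_1}\times[0,1]$. Finitely supported points are dense in each $K_n\times\{1/n\}$, and therefore in $K$. So $K$ is semi-Eberlein, and $F\times\{0\}$ is a closed $G_\delta$ subset of $K$.
\end{proof}

Applying the theorem to $\omega_1+1$, we obtain the answer to the question above.

\begin{corollary}
A closed $G_\delta$ subset of a semi-Eberlein space need not be semi-Eberlein.
\end{corollary}

\begin{remark}
For adequate compacta \cite[Question 6.3]{KL} the answer is positive. Let $K\subs\{0,1\}^T$ be compact and closed under taking subsets, and let $F\subs K$ be a closed $G_\delta$ set. There is a countable $S\subs T$ such that, for $A\in K$, membership in $F$ depends only on $A\cap S$. Hence the sets $A\in F$ with $A\setminus S$ finite are dense in $F$. Multiplying the $n$-th coordinate of $S$ by $2^{-n}$ moves all of them into $c_0(T)$.
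\end{remark}

\section{Questions}

The space in Theorem \ref{ball} contains $\ell_1$, so it does not settle the following.

\begin{question}
Does every Asplund space with a semi-Eberlein dual ball have a norming M-basis?
\end{question}

Theorem \ref{scattered} concerns the constant $1$, while Theorem \ref{main} gives a linear criterion for every constant.

\begin{question}
Is there a topological description of the scattered compacta $K$ for which $C(K)$ has a norming M-basis?
\end{question}

\begin{question}
Is every Valdivia compact, of any weight, homeomorphic to a closed $G_\delta$ subset of a semi-Eberlein space?
\end{question}

\end{document}
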